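\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\pdeg}{\mathrm{pdeg}\,}
\newcommand{\len}{\mathrm{length}\,}
\newcommand{\git}{/\!/}

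\begin{document}

\title[Uniform rationality of moduli of parabolic bundles]{Uniform rationality of moduli spaces of parabolic bundles via variation of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromov asked whether every smooth rational variety is covered by Zariski open subsets of an affine space. We prove that this holds for the moduli space of stable parabolic bundles with a fixed determinant, in every rank and genus and for every weight, provided that five of the flags are complete. The main step is to show that a stable parabolic bundle with $n$ complete flags stays stable, for a suitable new weight, when $n-3$ steps of its flags are forgotten.
\end{abstract}

\maketitle

\section{Introduction}

A variety is \emph{uniformly rational} if each of its points has a Zariski open neighborhood isomorphic to an open subset of an affine space. The main goal of this paper is the following theorem.

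\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Let $\rM$ be the moduli space of stable parabolic bundles with a fixed determinant over a smooth projective curve. The genus, rank, degree and weight are arbitrary. If the flags at five or more parabolic points are complete, then $\rM$ is uniformly rational.
\end{theorem}

A uniformly rational variety is smooth and rational, and Gromov asked about the converse (\cite[Section 3.5]{Gro89}). It is true for curves and surfaces. In higher dimension it is known for some classes, among them rational cubic hypersurfaces and intersections of two quadrics (\cite{BB14}), and rational varieties with a torus action of complexity one (\cite{LP19}). Banecki answered the analogous question for retract rationality (\cite{Ban24}).

Moduli spaces of bundles are a classical source of smooth rational varieties, and they typically have finite automorphism groups. The rationality of moduli spaces of parabolic bundles was studied by Boden and Hu and by Boden and Yokogawa (\cite{BH95, BY99}); for ordinary bundles, see \cite{KS99}. The method of \cite{BH95} is to vary the parabolic weight until the moduli space becomes a projective bundle over smaller ones. Each wall-crossing on the way is a smooth blow-up followed by a smooth blow-down (\cite[Section 7]{Tha96}). Smooth blow-ups preserve uniform rationality (\cite{Gro89, BHSV08}). But by weak factorization, the same assertion for blow-downs is equivalent to Gromov's question for projective varieties. So this method says nothing about a bundle which is destabilized on the way.

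We let the path of weights depend on the bundle. Up to normalization, the weight of a complete flag of rank $r$ is an interior point of a simplex, whose $r$ barycentric coordinates we call \emph{gaps}. If a gap is zero, the corresponding step of the flag can be forgotten, possibly after a Hecke modification. Our second result says that the stability region of \emph{every} stable bundle reaches deep into the boundary of the weight space.

\begin{theorem}[Theorem \ref{thm:forget}]\label{thm:introforget}
Let $\cE$ be a stable parabolic bundle with $n \ge 3$ complete flags. Then $\cE$ is also stable for a degenerate weight in which exactly $n-3$ gaps of these flags are zero.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{thm:intro} applies to the GIT quotients $\Fl(V)^{n}\git \SL(V)$ for $n \ge 5$, and to the Fano varieties of linear subspaces in two odd-dimensional quadrics (Corollary \ref{cor:examples}).
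\item The number $n-3$ is optimal for rank two bundles on $\PP^{1}$, where it is the dimension of the moduli space.
\end{enumerate}
\end{remark}

Here is the idea of the proofs. We try to shrink the smallest positive gap to zero. By Farkas' lemma, an obstruction is a linear relation among the slopes of subbundles, and the uncrossing technique from combinatorial optimization (\cite{Sch03}) turns it into a filtration. The filtration defines $n$ flows on a graph, one for each complete flag, with the same divergence. By comparing their sizes we rule it out. The bundle may split when the gap vanishes, but this happens fewer than $r$ times, and the first gap which does not split it is the one we forget. For $n \ge 5$ it follows that $\rM$ is Zariski locally of the form $Y \times \Af^{2}$. Finally, such a product is uniformly rational as soon as it is smooth and rational. For this we combine the Cremona equivalence of Mella and Polastri (\cite{MP09}) with an elementary case of Gabber's presentation lemma (\cite[Section 3]{CHK97}).

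We do not answer Gromov's question in general. Nor does the method reach moduli spaces with at most four complete flags, in particular those of ordinary bundles. We expect that the number five is not essential.

\begin{conjecture}
Theorem \ref{thm:intro} holds whenever at least one flag is complete.
\end{conjecture}

\subsection{Organization of the paper}

Section \ref{sec:prelim} describes parabolic stability in terms of gaps. Theorem \ref{thm:introforget} is proved in Section \ref{sec:forget}. Section \ref{sec:product}, which is independent of the rest, treats products with the affine plane. In Section \ref{sec:main} we deduce Theorem \ref{thm:intro}.

\subsection*{Notations and conventions}

The ground field is $\CC$, and $C$ is a connected smooth projective curve of genus $g \ge 0$. We fix a rank $r \ge 2$ and distinct parabolic points $p^{1}, \cdots, p^{m}$. The flags at $p^{1}, \cdots, p^{n}$ are complete. The other parabolic points are called \emph{extra points}, and their flags have any fixed types. Graphs may have loops and multiple edges, and $b_{1}$ denotes the first Betti number.

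\section{Parabolic bundles and gaps}\label{sec:prelim}

In this section we fix coordinates on the weight space and record the properties of stability that we use.

\subsection{The moduli space}

A parabolic bundle $\cE$ consists of a vector bundle $E$ on $C$ and, at each parabolic point $p$, a flag $E|_{p} = W_{0} \supsetneq W_{1} \supsetneq \cdots \supsetneq W_{l} = 0$ with weights $0 \le a_{1} < \cdots < a_{l} < 1$. The parabolic degree of a subbundle $A$ is
\[
	\pdeg A = \deg A + \sum_{p}\sum_{j} a_{j}
	\dim \big((A|_{p} \cap W_{j-1})/(A|_{p} \cap W_{j})\big).
\]
We identify subbundles with subspaces of the generic fiber $E_{\eta}$, and set
\[
	\mu(A) := \pdeg A - \frac{\dim A}{r}\,\pdeg E.
\]
Then $\cE$ is \emph{stable} if $\mu(A) < 0$ for all $0 \ne A \subsetneq E_{\eta}$.

We use the following standard facts (\cite{MS80, MY92, BY99}). Semistable parabolic bundles of a fixed slope form an abelian category whose simple objects are the stable ones. Stable parabolic bundles with given flag types, weight and determinant $\xi$ have a smooth quasi-projective moduli space. If it is nonempty then it is irreducible, as the stack of bundles with determinant $\xi$ is. If one flag is complete, it is a fine moduli space.

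\subsection{Gaps}\label{ssec:gaps}

For $i \le n$, let $\Lambda_{i,j} \subset E_{\eta}$ be the preimage of $W_{j}$ in the stalk of $E$ at $p^{i}$. Extend this chain of lattices by $\Lambda_{i,j+r}= \mathfrak{m}_{p^{i}}\Lambda_{i,j}$. A \emph{step} is an element $e = (i,j)$ of $\{1, \cdots, n\} \times \ZZ/r$. It determines a lattice $\Lambda_{e}$ up to scaling. The \emph{gaps} at $p^{i}$ are $t_{i,j} := a_{j+1} - a_{j}$ for $0 < j < r$, and $t_{i,0} := 1 - a_{r} + a_{1}$. Gaps at extra points are defined in the same way. Let
\[
	\Delta := \Big\{t = (t_{e}) \;\Big|\; t_{e} \ge 0,\
	\sum_{j}t_{i,j} = 1 \mbox{ for } 1 \le i \le n\Big\}.
\]
The \emph{zero set} of $t \in \Delta$ is $\{e \;|\; t_{e} = 0\}$. For a set $R$ of steps, $\Delta_{R}$ is the face where $t_{e} = 0$ for all $e \in R$.

The weights at the extra points will stay fixed. The number
\[
	\delta_{i,j}(A) := \len \big((A \cap \Lambda_{i,0})/(A \cap \Lambda_{i,j})\big)
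	- \frac{j \dim A}{r} \qquad (j \ge 0)
\]
depends only on $j$ modulo $r$. By summation by parts, $\mu(A)$ is equal to
\begin{equation}\label{eqn:mu}
	\mu_{t}(A) := \mu^{0}(A) - \sum_{e}t_{e}\delta_{e}(A),
\end{equation}
where $\mu^{0}(A)$ is computed from the extra points alone. For any $t \in \Delta$, we say that $\cE$ is \emph{$t$-stable} if $\mu_{t}(A) < 0$ for all $0 \ne A \subsetneq E_{\eta}$.

Degrees of subbundles of $E$ are bounded above. Thus only finitely many of the functions $t \mapsto \mu_{t}(A)$ take a value $\ge -1$ on $\Delta$. In particular, stability is open in the weight, including the weights at the extra points.

The \emph{Hecke modification} at $(i,j)$ replaces the stalk of $E$ at $p^{i}$ by $\Lambda_{i,j}$, and shifts the indices of the lattices and gaps at $p^{i}$ by $j$. It subtracts $\delta_{i,j}$ from $\mu^{0}$ and from each $\delta_{i,j'}$, so it preserves \eqref{eqn:mu}. Hence it induces isomorphisms of moduli spaces. If $R$ is the zero set of $t$, after Hecke modifications we may assume that $R$ contains no step $(i,0)$. Then $t$-stability is the usual stability of the parabolic bundle $\cE_{R}$ obtained by forgetting the subspaces indexed by $R$.

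\subsection{Supermodularity}

\begin{definition}
A decomposition $Z = \bigoplus_{a}Z_{a}$ of a subspace of $E_{\eta}$ is an \emph{$R$-splitting} if $Z \cap \Lambda = \bigoplus_{a} (Z_{a} \cap \Lambda)$ whenever $\Lambda$ is a stalk of $E$ at a non-parabolic point, a lattice of the chain at an extra point, or $\Lambda_{e}$ with $e \notin R$. In other words, it is a direct sum decomposition of parabolic subbundles of $\cE_{R}$.
\end{definition}

\begin{lemma}\label{lem:supermodular}
For subspaces $A, B \subset E_{\eta}$ and $t \in \Delta$ with zero set $R$,
\[
	\mu_{t}(A + B) + \mu_{t}(A \cap B) - \mu_{t}(A) - \mu_{t}(B) \ge 0.
\]
If $A \cap B = 0$, equality holds if and only if $A \oplus B$ is an $R$-splitting.
\end{lemma}

\begin{proof}
For a lattice $\Lambda$, let $\tau(\Lambda)$ be the length of $((A+B)\cap \Lambda)/(A \cap \Lambda + B \cap \Lambda)$. For subbundles of any bundle $E'$ with generic fiber $E_{\eta}$,
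\[
	\deg (A+B) + \deg (A \cap B) - \deg A - \deg B = \sum_{q \in C}\tau(E'_{q}).
\]
Define $E'$ by choosing one lattice from the chain at each parabolic point, with probabilities given by the gaps. Up to a multiple of $\dim A$, $\mu_{t}(A)$ is the expected degree of $A$ in $E'$. So the expression in the lemma is a combination, with positive coefficients, of the numbers $\tau(\Lambda)$ for exactly those lattices which occur in the definition of an $R$-splitting.
\end{proof}

We call this expression the \emph{gain} of the replacement of $(A, B)$ by $(A \cap B, A+B)$. If $A$ and $B$ are incomparable, the replacement increases the sum of the squares of their dimensions. Therefore a finite multiset of subspaces becomes a chain after finitely many replacements. This process is called \emph{uncrossing}.

\section{Degenerating the weight}\label{sec:forget}

This section contains the proof of Theorem \ref{thm:introforget}, in the following form.

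\begin{theorem}\label{thm:forget}
Assume that the weights at the extra points are rational. Suppose that $\cE$ is $t^{0}$-stable, where the zero set $R_{0}$ of $t^{0} \in \Delta$ has at most $n-4$ elements. Then there is a step $s \notin R_{0}$ such that $\cE$ is stable for a point of $\Delta$ with zero set $R_{0} \cup \{s\}$.
\end{theorem}

To obtain Theorem \ref{thm:introforget}, perturb the weights at the extra points and apply this $n-3$ times. We fix $\cE$ and $t^{0}$ for the whole section.

\subsection{Polystable data and their graphs}

\begin{definition}
A \emph{polystable datum} $(R, t, Z_{\bullet})$ consists of a point $t \in \Delta$ with zero set $R$ and an $R$-splitting $E_{\eta} = Z_{1} \oplus \cdots \oplus Z_{k}$ into nonzero subspaces, such that $\mu_{t}(Z_{a}) = 0$ and $\mu_{t}(A) < 0$ for all $0 \ne A \subsetneq Z_{a}$. Its \emph{excess} is $c := |R| + 1 - k$.
\end{definition}

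Fix such a datum. At $p^{i}$ there are $r$ cyclically ordered \emph{positions}, where the $j$-th position is the quotient $\Lambda_{i,j-1}/\Lambda_{i,j}$. The steps outside $R$ cut them into cyclic intervals, called \emph{blocks}. A block $b$ corresponds to a quotient $\Lambda/\Lambda'$ of lattices, and we put $\ell_{b}(A) := \len ((A \cap \Lambda)/(A \cap \Lambda'))$. This function is monotone in $A$. Its sum over the blocks at $p^{i}$ is $\dim A$, and $\sum_{a}\ell_{b}(Z_{a}) = |b|$.

Suppose that a chain of subspaces ending with $Z_{a}$ is given for each $a$. Take a basis $\mathcal{V}$ of $E_{\eta}$ such that every member of these chains is spanned by a subset of $\mathcal{V}$. By the three properties of $\ell_{b}$, for each $i \le n$ there is a bijection between $\mathcal{V}$ and the positions at $p^{i}$ such that
\begin{equation}\label{eqn:labels}
	\mbox{every block } b \mbox{ contains } \ell_{b}(A)
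	\mbox{ vectors of } A, \mbox{ for every member } A.
\end{equation}
Regard the step $(i,j)$ as an edge from the vector in position $j$ to the vector in position $j+1$. We obtain a directed graph on $\mathcal{V}$, which is an edge-disjoint union of $n$ cycles $\Gamma_{1}, \cdots, \Gamma_{n}$, each passing once through every vertex. Let $G$ be the subgraph with vertex set $\mathcal{V}$ and edge set $R$. Let $\overline{G}$ be obtained from $G$ by identifying the vertices which lie in the same $Z_{a}$.

\begin{lemma}\label{lem:graph}
We have $b_{1}(G) \le b_{1}(\overline{G}) = c$. If $c < n-1$, the parabolic bundles $Z_{a} \subset \cE_{R}$ are pairwise non-isomorphic.
\end{lemma}

\begin{proof}
If $\overline{G}$ is disconnected, then $E_{\eta} = A \oplus B$, where $A$ and $B$ are nonzero sums of some $Z_{a}$, and each block has $\ell_{b}(A) = 0$ or $\ell_{b}(B) = 0$. In this case every lattice $\Lambda_{e}$ splits. So $\mu_{t^{0}}(A) + \mu_{t^{0}}(B) = 0$, contrary to $t^{0}$-stability. Thus $\overline{G}$ is connected and $b_{1}(\overline{G}) = c$. The two graphs have the same edges, so the cycle space of $G$ is contained in that of $\overline{G}$.

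If $Z_{a} \cong Z_{a'}$ with $a \ne a'$, then at each $p^{i}$ some block contains vectors of both. This gives $n$ edge-disjoint paths between two vertices of $\overline{G}$, so $c \ge n-1$.
\end{proof}

\subsection{The smallest gap}

From now on assume $c \le n-4$. Let $s \notin R$ be a step whose gap $t_{s}$ is the smallest positive one, and put $R' := R \cup \{s\}$. If $t_{s} = 1$, then $|R| = n(r-1)$ and $c \ge (n-1)(r-1) \ge n-1$. Therefore $t_{s} < 1$. So the cycle through $s$ has another edge outside $R$, and $\Delta_{R'} \ne \emptyset$.

\begin{proposition}\label{prop:key}
Let $F = \sum_{A}c_{A}\mu(A)$, regarded as a function on $\Delta$. Here $A$ runs over the nonzero members of a chain ending with $Z_{a}$ for each $a$, and $c_{A} \ge 0$ unless $A$ is one of the $Z_{a}$. If $F \ge 0$ on $\Delta_{R'}$, then $F = 0$ on $\Delta_{R}$.
\end{proposition}

\begin{proof}
Form the graph of these chains. For $v \in \mathcal{V}$, put
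\[
	\lambda(v) := \sum_{A \ni v}c_{A} - \frac{1}{r}\sum_{A}c_{A}\dim A,
\]
and for $S \subset \mathcal{V}$ put $\lambda(S) := \sum_{v \in S}\lambda(v)$. Since $\lambda(\mathcal{V}) = 0$, we can assign real numbers $u_{e}$ to the edges of each $\Gamma_{i}$ so that
\begin{equation}\label{eqn:flow}
	\lambda(S) = \sum_{e \in \Gamma_{i} \text{ entering } S}u_{e}
	- \sum_{e \in \Gamma_{i} \text{ leaving } S}u_{e}
	\qquad \mbox{for all } S \subset \mathcal{V}.
\end{equation}
They are unique up to one additive constant for each $i$. We normalize them so that the minimum of $u_{e}$ over $\Gamma_{i} \setminus R'$ is zero.

If a block $b$ lies between the steps $(i,j)$ and $(i,j')$, then $\sum_{A}c_{A}(\delta_{i,j'}(A) - \delta_{i,j}(A)) = \lambda(b) = u_{i,j} - u_{i,j'}$ by \eqref{eqn:labels}. Thus \eqref{eqn:mu} gives a constant $\kappa$ such that
\[
	F(x) = \kappa + \sum_{e \notin R}u_{e}x_{e}
	\qquad \mbox{for } x \in \Delta_{R}.
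\]
By the normalization, $\kappa$ is the minimum of $F$ on $\Delta_{R'}$, so $\kappa \ge 0$. Set
\[
	U_{i} := \sum_{e \in \Gamma_{i}\setminus R'}u_{e} \ge 0,
	\qquad \sigma := -u_{s}.
\]
The definition of a polystable datum gives $F(t) \le 0$. By the minimality of $t_{s}$,
\begin{equation}\label{eqn:upper}
	0 \ge F(t) \ge \kappa + t_{s}\Big(\sum_{i}U_{i} - \sigma\Big),
	\quad \mbox{hence} \quad 0 \le \sum_{i}U_{i} \le \sigma.
\end{equation}

We now bound $\sum_{i} U_{i}$ from below. Say $s \in \Gamma_{1}$. Let $b \subset \mathcal{V}$ be a block at $p^{1}$ adjacent to $s$. Its other boundary edge $e$ is not in $R'$, so $|\lambda(b)| = u_{e} + \sigma \ge \sigma$.

Extend the forest $R \cap \Gamma_{1}$ to a maximal forest in $G$. By Lemma \ref{lem:graph}, at most $n-4$ edges of $R$ are left out. Therefore there are three indices, say $2$, $3$ and $4$, such that $R \cap (\Gamma_{1} \cup \Gamma_{2} \cup \Gamma_{3} \cup \Gamma_{4})$ is a forest.

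Take two distinct indices $i, i' \in \{2, 3, 4\}$ and consider the forest $T := R \cap (\Gamma_{i} \cup \Gamma_{i'})$ on $\mathcal{V}$. Because $b$ is connected by edges of $R \cap \Gamma_{1}$, each component of $T$ contains at most one vertex of $b$. Let $S'$ be the set of vertices outside $b$ which are reached from a vertex of $b$ by a simple path in $T$ whose first edge is in $\Gamma_{i}$. Then no edge of $R \cap \Gamma_{i'}$ enters or leaves $S'$, and no edge of $R \cap \Gamma_{i}$ enters or leaves $S' \cup b$. By \eqref{eqn:flow},
\[
	\sigma \le |\lambda(b)| \le |\lambda(S' \cup b)| + |\lambda(S')|
	\le U_{i} + U_{i'}.
\]
Adding these inequalities for the three pairs, we get $U_{2} + U_{3} + U_{4} \ge 3\sigma/2$. With \eqref{eqn:upper}, this forces $\sigma$, all $U_{i}$ and $\kappa$ to be zero.
\end{proof}

\begin{proposition}\label{prop:step}
There is a polystable datum $(R', t', Z'_{\bullet})$ whose splitting refines $Z_{\bullet}$.
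\end{proposition}

\begin{proof}
Affine functions on $\Delta_{R'}$ extend uniquely to linear forms on its linear span. Consider the following finite family of rational linear forms in a variable $x$:
\begin{enumerate}
\item $-x_{e}$ for $e \notin R'$;
\item $-\mu_{x}(Z_{a})$ for all $a$;
\item $\mu_{x}(A)$ for those $A$ which are contained in some $Z_{a}$ and for which $\mu(A)$ is not negative on all of $\Delta$.
\end{enumerate}
The last group includes $\mu_{x}(Z_{a})$. By Farkas' lemma, there is a point $t'$ at which all these forms are $\le 0$, and at which a form vanishes only if it occurs in a linear relation among them with positive integer coefficients. Such a relation can be written as
\begin{equation}\label{eqn:relation}
	\sum_{\nu}\mu_{x}(A_{\nu}) - \sum_{a}n_{a}\mu_{x}(Z_{a})
	= \sum_{e \notin R'}m_{e}x_{e}
	\qquad \mbox{for } x \in \Delta_{R'},
\end{equation}
where $n_{a}, m_{e} \ge 0$ and repetitions among the $A_{\nu}$ are allowed.

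Uncross the $A_{\nu}$ within each $Z_{a}$, in any order. The left side of \eqref{eqn:relation} becomes a function $F$ as in Proposition \ref{prop:key}. On $\Delta_{R'}$, it is the sum of $\sum m_{e}x_{e}$ and the gains, hence nonnegative. Thus $F = 0$ on $\Delta_{R}$. It follows that all $m_{e}$ are zero and that every gain vanishes on $\Delta_{R'}$. Moreover, since $F(t) = 0$, the final chain in $Z_{a}$ contains no subspace other than $0$ and $Z_{a}$.

In particular, $t'_{e} > 0$ for $e \notin R'$. After rescaling, $t'$ is a point of $\Delta$ with zero set $R'$. We have $\mu_{t'}(Z_{a}) = 0$, and $\mu_{t'}(A) \le 0$ for all $A \subset Z_{a}$.

Suppose that $0 \ne A \subsetneq Z_{a}$ and $\mu_{t'}(A) = 0$. Then $A$ occurs in a relation \eqref{eqn:relation}. Set one copy of $A$ aside and uncross the others in $Z_{a}$. Let $B_{1} \subset \cdots \subset B_{l}$ be the resulting proper nonzero subspaces, with repetitions. Now replace $(A, B_{1})$, then $(A+B_{1}, B_{2})$, and so on. This completes the uncrossing, with the chain
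\[
	A \cap B_{1} \subset (A+B_{1})\cap B_{2} \subset \cdots \subset A + B_{l}.
\]
None of its members is proper and nonzero. If $l = 0$ then $A$ itself survives, and if $l \ge 2$ then the second member lies between $B_{1}$ and $B_{2}$. So $l = 1$ and $Z_{a} = A \oplus B_{1}$. The gain vanishes at $t'$, so this is an $R'$-splitting by Lemma \ref{lem:supermodular}.

If $A \subset Z \subset Z_{a}$, then $Z = A \oplus (B_{1} \cap Z)$ is also an $R'$-splitting. By induction on the dimension, $Z_{a}$ has an $R'$-splitting into $t'$-stable summands with $\mu_{t'} = 0$.
\end{proof}

\subsection{Returning to stability}

\begin{proof}[Proof of Theorem \ref{thm:forget}]
Start from the datum $(R_{0}, t^{0}, E_{\eta})$, whose excess is $|R_{0}| \le n-4$, and apply Proposition \ref{prop:step}. If the number of summands increases, the excess does not, and we apply the proposition again. There are at most $r$ summands. So we arrive at two polystable data
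\[
	(R, t, Z_{\bullet}) \quad \mbox{and} \quad (R \cup \{s\}, t', Z_{\bullet})
\]
with the same splitting, where $R \supset R_{0}$ and $s \notin R$. The second one has excess at most $n-3$. By Lemma \ref{lem:graph}, its stable summands are pairwise non-isomorphic. Therefore $\mu_{t'}(A) \le 0$ for all $A \subset E_{\eta}$, with equality only if $A$ is a sum of some $Z_{a}$. For such a sum, $\mu_{t}(A) = 0$ as well.

Put $\rho := t^{0}_{s}/t_{s}$. For a small $\epsilon > 0$, consider the affine combination
\[
	t'' := (1 - \epsilon + \rho\epsilon)\,t' + \epsilon\, t^{0} - \rho\epsilon\, t.
\]
Its coordinates vanish on $R_{0} \cup \{s\}$. On $R \setminus R_{0}$ they are $\epsilon t^{0}_{e} > 0$, and the remaining ones are close to $t'_{e} > 0$. Let $0 \ne A \subsetneq E_{\eta}$. If $\mu_{t'}(A) = 0$, then $\mu_{t''}(A) = \epsilon\mu_{t^{0}}(A) < 0$. If $\mu_{t'}(A) < 0$, then $\mu_{t''}(A) < 0$ for small $\epsilon$, uniformly in $A$ by the finiteness in Section \ref{ssec:gaps}. Thus $\cE$ is $t''$-stable.
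\end{proof}

\section{Products with the affine plane}\label{sec:product}

Here we prove the local criterion that we need. It is close in spirit to the results of Banecki (\cite{Ban24}), and we claim no priority for it.

\begin{proposition}\label{prop:product}
Let $Y$ be a smooth variety. If $Y \times \Af^{2}$ is rational, then it is uniformly rational.
\end{proposition}

Let $d := \dim Y$ and $K := \CC(Y)$. A tuple in $K^{d+2}$ which generates the field $K$ is the same as a birational map from $Y$ onto a subvariety of $\Af^{d+2}$. The next lemma is due to Mella and Polastri.

\begin{lemma}[\cite{MP09}]\label{lem:Cremona}
Let $\theta, \iota \in K^{d+2}$ be two generating tuples. Then $\iota = \gamma \circ \theta$ for a birational self-map $\gamma$ of $\Af^{d+2}$ which is a local isomorphism at the generic point of $\theta(Y)$.
\end{lemma}

\begin{proof}
We use linear maps and the following move. If $d+1$ entries of a tuple generate $K$, then the remaining entry can be replaced by any element of $K$, by adding to that coordinate a rational function of the others. The move is a local isomorphism at the generic point.

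By the primitive element theorem, after a linear change we may assume that $\iota_{1}, \cdots, \iota_{d}$ is a transcendence basis and that $\iota_{1}, \cdots, \iota_{d+1}$ generate $K$. Suppose that $\theta_{j} = \iota_{j}$ for $j \le k$, where $0 \le k \le d$. The field $K$ has transcendence degree $d-k$ over $\CC(\iota_{1}, \cdots, \iota_{k})$. So after a linear change of the other $d+2-k$ entries, one of them is not needed to generate $K$. Replace it by $\iota_{k+1}$ and reorder. Once $d+1$ entries agree, one more move finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:product}]
We may assume $d \ge 1$. By translating in $\Af^{2}$, it suffices to treat a point $(y, 0)$. Let $B := \cO_{Y, y}$, and let $u = (u_{1}, u_{2})$ be the coordinates on $\Af^{2}$. After shrinking $Y$, a general projection gives a locally closed embedding $\iota : Y \to \Af^{d+2}$ with $\iota(y) = 0$.

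Take a birational map $\Phi : Y \times \Af^{2} \dashrightarrow \Af^{d+2}$. After a general translation of $u$, it is a local isomorphism at the generic point of $Y \times 0$. By Lemma \ref{lem:Cremona}, we may assume that $\Phi|_{Y \times 0} = \iota$. After acting on $u$ by an element of $\GL_{2}(K)$, we may further assume that the differential of $\Phi$ identifies the normal bundles of $Y \times 0$ and $\iota(Y)$ in a neighborhood of $y$. Expand
\[
	\Phi = \iota + \Phi^{(1)} + \Phi^{(2)}.
\]
Here the entries of $\Phi^{(1)}$ are linear forms in $u$ over $K$. Those of $\Phi^{(2)}$ lie in $h^{-1}(u)^{2}B[u]$, for some $h \in B[u]$ with $h(0) \ne 0$. Choose $0 \ne q \in \mathfrak{m}_{B}$ which is divisible by $h(0)$ and clears the denominators of $\Phi^{(1)}$.

Next we choose coordinates adapted to $q$, as in Gabber's lemma. Let $D \subset \Af^{d+2}$ be the closure of the reduced zero locus of $q$ in $\mathrm{Spec}\, B$. It has pure dimension $d-1$. In $\PP^{d+1}$, both $\PP(T_{y}Y)$ and the closure of the set of directions from $0$ to other points of $D$ have dimension at most $d-1$. A general line misses them. So there are linear coordinates $(x, z) = (x_{1}, \cdots, x_{d}, z_{1}, z_{2})$ such that $x : Y \to \Af^{d}$ is \'etale at $y$, and $x : D \to \Af^{d}$ is finite with the reduced point $0$ as its fiber over $0$.

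Let $B_{0} := \cO_{\Af^{d}, 0}$. By Nakayama's lemma, $B_{0} \to \cO_{D, 0}$ is surjective. Its kernel has pure height one, so it is generated by an element $Q$. Since $B_{0} \to B$ induces an isomorphism of completions, $QB$ is the ideal of $D$. Thus $Q^{e} \in qB$ for some $e \ge 1$. Furthermore $B = B_{0} + QB$, and hence $B = B_{0} + Q^{k}B$ for every $k$.

Set $k := 2e+2$. Write $\iota = (x, \zeta)$, and choose $\varphi \in B_{0}^{2}$ with $\varphi \equiv \zeta \bmod Q^{k}$. Consider the birational map $\Psi$ obtained from $\Phi$ by the substitutions
\[
	u = Q^{k}v \quad \mbox{on the source}, \qquad
	w = \frac{z - \varphi(x)}{Q(x)^{k}} \quad \mbox{on the target}.
\]
We claim that $\Psi$ is regular and \'etale at the point $(y, v = 0)$. Let $S$ be the local ring of this point.

After the substitution, $h$ is $h(0)$ times a unit of $S$. Therefore $\Phi^{(1)} \equiv 0 \bmod Q^{k-e}$ and $\Phi^{(2)} \equiv 0 \bmod Q^{2k-e}$ in $S$. Write $\Phi = (\Phi_{x}, \Phi_{z})$. The condition on normal bundles says that
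\[
	\Phi_{z}^{(1)} - \frac{\partial \zeta}{\partial x}\Phi_{x}^{(1)} = Ju
	\quad \mbox{with } J \in \GL_{2}(B).
\]
We have $\partial \varphi/\partial x \equiv \partial \zeta/\partial x \bmod Q^{k-1}$ and $2k - 2e = k+2$. So Taylor's formula gives
\[
	\Phi_{z} - \varphi(\Phi_{x}) \equiv (\zeta - \varphi) + Q^{k}Jv \bmod Q^{k+2},
	\qquad Q(\Phi_{x}) \in Q\cdot(1 + Q^{2}S).
\]
Hence $\Psi$ has entries in $S$, and
\[
	\Psi \equiv \big(x,\ Q^{-k}(\zeta - \varphi) + Jv\big) \bmod Q^{2}.
\]
Since $Q^{2} \in \mathfrak{m}_{S}^{2}$, the differential of $\Psi$ at $(y, 0)$ is invertible, as claimed. By Zariski's main theorem, the birational map $\Psi$ is an open immersion near $(y, 0)$.
\end{proof}

\section{The moduli space is uniformly rational}\label{sec:main}

Let $\rM$ be a nonempty moduli space of stable parabolic bundles with determinant $\xi$, as in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:main}
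If $n \ge 5$, then $\rM$ is uniformly rational.
\end{theorem}

\begin{corollary}\label{cor:examples}
The following smooth projective varieties are uniformly rational.
\begin{enumerate}
\item The quotient $\Fl(V)^{n}\git_{L}\SL(V)$ for $n \ge 5$, where $L$ is any ample linearization whose semistable points are all stable.
\item The variety of $(j-2)$-dimensional linear subspaces of a smooth intersection of two quadrics in $\PP^{2j}$, for $j \ge 2$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first is a moduli space of degree zero parabolic bundles on $\PP^{1}$ with $n$ complete flags and a small weight (\cite[Section 3]{MY21}). The second is the moduli space of rank two, degree zero parabolic bundles on $\PP^{1}$ with weights $(0, 1/2)$ at $2j+1$ points (\cite{Cas15}).
\end{proof}

The rationality of $\rM$ is essentially contained in \cite{BH95, BY99}. With two complete flags there is a short argument which works in every genus.

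\begin{lemma}\label{lem:rational}
If $n \ge 2$, then $\rM$ is rational.
\end{lemma}

\begin{proof}
Hecke modifications at $p^{1}$ change the degree arbitrarily, and $\mathrm{Pic}^{0}(C)$ is divisible. So after tensoring with a line bundle, we may assume that $\xi = \cO(D_{1} + \cdots + D_{r})$ for general effective divisors $D_{j}$ of degree $g$. Consider the following open condition on $E$: we have $\rH^{1}(E) = 0$, and the determinant of the evaluation map $\rH^{0}(E) \otimes \cO \cong \cO^{r} \to E$ vanishes on a reduced divisor $D \in |\xi|$ containing no parabolic point. It holds for $\bigoplus \cO(D_{j})$, and hence on a dense open subset of $\rM$.

Such a parabolic bundle with a basis of $\rH^{0}(E)$ is equivalent to the data of $D$, the kernel lines in $\CC^{r}$ at the points of $D$, and $m$ flags in $\CC^{r}$. Conversely, general data of this kind occur. A basis adapted to the first two flags is unique up to the diagonal torus $T$. Write the kernel lines as $(1 : f_{2} : \cdots : f_{r})$ with $f_{j} \in \rH^{0}(\cO_{D})$, and use the coordinates of the big cells for the remaining flags. Then $\CC(\rM)$ is the field of $T$-invariant rational functions on a diagonal representation over the rational function field $\CC(|\xi|)$. It is generated over $\CC(|\xi|)$ by a basis of the lattice of invariant Laurent monomials.
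\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cE \in \rM$. Perturb the weights at the extra points to rational ones, keeping $\cE$ stable. Since $n \ge 5$, we can apply Theorem \ref{thm:forget} twice. We obtain $t \in \Delta$ with a zero set $R$ of size two, such that $\cE$ is $t$-stable. After Hecke modifications, $R$ contains no step $(i, 0)$.

Let $\rN$ be the moduli space of $t$-stable parabolic bundles with the determinant and the flag types of $\cE_{R}$. It is a smooth variety, and it is fine because some flags are still complete. Let $P \to \rN$ be the bundle of refinements of the universal flags by the two forgotten steps. It is Zariski locally trivial, and its fiber is $\PP^{1} \times \PP^{1}$ or the flag variety of $\CC^{3}$. The variety $P$ is the fine moduli space of $t$-stable parabolic bundles with the original flag types. Thus the bundles which are stable both for $t$ and for the original weight form isomorphic open neighborhoods of $\cE$ in $P$ and in $\rM$.

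The fiber of $P \to \rN$ is covered by affine spaces of dimension at least two. Therefore $\cE$ has a neighborhood in $\rM$ which is isomorphic to an open subset of $Y \times \Af^{2}$, for a smooth variety $Y$. This product is rational by Lemma \ref{lem:rational}, and uniformly rational by Proposition \ref{prop:product}.
\end{proof}

\end{document}
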